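# The Minimax Regret of Online Learning with Random Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study prediction with expert advice when the rewards are chosen by an oblivious adversary and the feedback of each round arrives after an independent random delay. For $K$ experts, $T$ rounds and mean delay $d\ge1$, known methods give regret of order $\sqrt{dT\log K}$, which is optimal when the delay is constant. We determine the minimax regret, up to a universal constant, for every delay distribution, every $K$ and every $T$. For a geometric or uniform delay it is of order $\min\{T,\sqrt{T\log K}+(dT)^{1/3}(\log K)^{2/3}\}$. More generally, if the median delay is finite, only the smallest possible delay multiplies $\sqrt T$, and the rest of the distribution contributes a term that does not depend on $T$.

We prove a similar additive bound for adversarial bandits, which is tight over long horizons. For experts and bandits, we also answer a question of Shamir and Szlak on learning with local permutations.

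## 1. Introduction

We consider the standard model of online learning with delayed feedback. In each of $T$ rounds a learner picks one of $K$ actions. The rewards are fixed in advance by an adversary. The feedback of a round arrives, with a time stamp, after a random delay, and the delays are i.i.d. The objective is to minimize the expected regret against the best single action.

If the delay is a constant $d$, the minimax regret under full information is of order $\sqrt{(d+1)T\log K}$ for large $T$ (Weinberger and Ordentlich 2002). Joulani et al. (2013) obtained essentially the same upper bound for i.i.d. delays with mean $d$. Their results support a widely quoted principle: delay has an additive cost when rewards are stochastic, and a multiplicative cost when they are adversarial. The lower bound, however, repeats one reward vector $d+1$ times, and it needs all of these rounds to stay hidden. With random delays, one early report gives the whole run away. This leaves open the actual price of a given delay distribution.

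**Our main result** (Theorem 1) settles this question for full information. It gives an explicit formula for the minimax regret, up to a universal constant, with no assumption on the distribution or the horizon. In particular, if the delay has a finite median and can be zero, its price is additive even against an adversary. For two experts, a geometric delay with mean $d$, and $T=d^2$, the minimax regret is of order $d$, as it is without any delay. The earlier bound is of order $d^{3/2}$.

The upper bound is attained by a new policy, which we call the Nested Replicator (NR) policy. It treats the early reports as a random sample of the recent past, and it reacts to recent rounds slightly more strongly than to older ones. The extra reaction pays for the sampling error.

**Our result for bandit feedback** (Theorem 4) is an upper bound of the same additive form. For a geometric delay it is $O(\sqrt{KT}+d\log K)$, compared with the known $O(\sqrt{KT}+\sqrt{dT\log K})$.

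Section 2 discusses earlier work. Section 3 contains the model, the policy and the main statements. Theorems 1 and 4 are proved in Sections 4 and 5. Section 6 treats local permutations, and Section 7 lists open questions.

**Basic notation.** Logarithms are natural unless a base is shown. The relations $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants, and $\mathbb I\{\cdot\}$ is an indicator. For distributions $w,w'$ on $\{1,\dots,K\}$, $\|w-w'\|$ is the total variation distance. Thus $|\langle w-w',g\rangle|\le\|w-w'\|$ for $g\in[0,1]^K$. We view vectors as functions of the action when writing $\mathrm{Var}_w$ and $\mathrm{Cov}_w$. The *tilt* of $w$ by $y\in\mathbb R^K$ and the *mix reward* are
$$
w[y](i)=\frac{w(i)e^{y(i)}}{\langle w,e^y\rangle},\qquad M_\eta(w,U)=\frac1\eta\log\langle w,e^{\eta U}\rangle .
$$
Let $\Phi(x)=\log\sum_ie^{x(i)}$ and $\pi(x)=\nabla\Phi(x)$. Put
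$$
D(x,x')=\Phi(x')-\Phi(x)-\langle\pi(x),x'-x\rangle=\int_0^1(1-\theta)\,\mathrm{Var}_{\pi(x+\theta(x'-x))}(x'-x)\,d\theta. \tag{1}
$$
This equals $\mathrm{KL}(\pi(x)\,\|\,\pi(x'))$ and is convex in $x'$. If $\lambda_l>0$, $\lambda=\sum_l\lambda_l$ and $\lambda z=\sum_l\lambda_lx_l$, then
$$
\sum_l\lambda_l\Phi(x_l)-\lambda\Phi(z)=\sum_l\lambda_lD(z,x_l). \tag{2}
$$

## 2. Related Work

The closest work is Joulani et al. (2013), whose model we use. For experts and i.i.d. delays with mean $d$, their reduction gives regret $O(\sqrt{(d+\log T)T\log K})$.

Later work on adversarial rewards allows an arbitrary delay sequence and bounds the regret in terms of the total delay $d_{\rm tot}$. Quanrud and Khashabi (2015) obtain $O(\sqrt{T+d_{\rm tot}})$ in online convex optimization, and this remains the rate for general convex losses in Ryabchenko et al. (2026) and Esposito et al. (2026). For bandits, following Cesa-Bianchi et al. (2016) and Thune et al. (2019), Zimmert and Seldin (2020) obtain $O(\sqrt{KT}+\sqrt{d_{\rm tot}\log K})$, with a refinement that skips exceptionally long delays. The matching lower bounds, including that of Masoudian et al. (2022), use deterministic delay sequences. For a geometric delay and $T\ge d\log K$, all of these upper bounds are at least of order $\sqrt{dT}$.

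An additive price of delay is known for stochastic rewards; see Agarwal and Duchi (2011) and Joulani et al. (2013), and Lancewicki et al. (2021) for bounds in terms of delay quantiles. Shamir and Szlak (2017) improve on $\sqrt{dT}$ for adversarial losses by letting the learner reorder the rounds. Our main results use neither stochastic rewards nor reordering. If the delay is either $0$ or $\infty$, Theorem 1 recovers the rate of label efficient prediction (Cesa-Bianchi et al. 2005).

We use several existing techniques. Interleaving copies of a learner is due to Weinberger and Ordentlich (2002). Guessing the missing feedback is the optimistic view of delay (Flaspohler et al. 2021). Our elementary update is that of Prod (Cesa-Bianchi et al. 2007), applied to centered, importance weighted rewards. Accounting through the mix reward goes back to Vovk (1990). Negative regret terms obtained by raising a learning rate appear, in a different form, in Agarwal et al. (2017). The bandit proof uses the regularizer of Zimmert and Seldin (2020).

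The main new step is the comparison in Sections 4.1–4.3. It charges the sampling error to the movement of an artificial, noise-free process, at all time scales at once. This is what avoids logarithmic losses and regularity assumptions.

## 3. Model and main results

### 3.1. Model

Let $K\ge2$ and $T\ge1$. The reward vectors $g_1,\dots,g_T\in[0,1]^K$ are deterministic. The delays $\tau_1,\dots,\tau_T$ are i.i.d., with values in $\{0,1,\dots\}\cup\{\infty\}$.

In round $t$ the learner chooses an action $I_t$, possibly at random. At the end of round $s+\tau_s$ it receives $(s,g_s)$ under *full information*, or $(s,g_s(I_s))$ under *bandit feedback*. Round $s$ is therefore visible in round $s+k$ with probability
$$
q_k=\mathbb P\{\tau_1<k\}.
$$
The learner knows $T$ and the delay distribution. The minimax regret under full information is
$$
\mathcal R=\inf_{\text{policies}}\ \sup_{g_1,\dots,g_T}\Big[\max_i\sum_{t=1}^Tg_t(i)-\mathbb E\sum_{t=1}^Tg_t(I_t)\Big].
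$$
We write $\mathcal R^{\rm b}$ for the same quantity under bandit feedback. For a set $c$ of rounds, $U_c=\sum_{s\in c}g_s$.

### 3.2. Nested Replicator (NR) policy

We first describe the policy informally. It imitates exponential weights by making one pass through the past, from old rounds to recent ones. The past is cut into blocks whose lengths are comparable to their ages. From a block of length $k$ it uses a sample of density $q_k$, and it enlarges each step by the factor $1/q_k$. Each step is linear in the sampled reward, so the pass has the correct drift. The learning rate applied to a past round is larger when that round shares a smaller dyadic block with the present one.

**Nested Replicator (NR) policy.**

*Parameters.* These are integers $B\ge1$ and $J\ge0$, and a number $\beta>0$. Put $k_j=2^jB$, $N=k_J$, $v_j=k_j/q_{k_j}$ and $v_{-1}=0$. We require
$$
\beta\le\frac{q_B}{16},\qquad \beta^2\sum_{j=0}^Jv_j\le\frac1{900}. \tag{3}
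$$
Define learning rates by
$$
\eta_J=\beta,\qquad \frac1{\eta_j}=\frac1{\eta_{j+1}}-\Delta_j,\qquad \Delta_j=216\,\beta\,(v_j+v_{j-1}),\qquad 0\le j<J. \tag{4}
$$
By (3), $\sum_j\Delta_j\le1/(2\beta)$. Hence $\beta=\eta_J\le\dots\le\eta_0\le2\beta$.

*Blocks.* Cut time into *frames* of $N$ rounds, padding the last frame with zero rewards. Cut each frame into consecutive *blocks of level $j$*, of length $k_j$, for $j=0,\dots,J$. The blocks form a binary tree whose root is the frame. A block $c$ that is not the first of its level in the frame has a predecessor $c^-$ at that level. For such $c$ put $r_c=\eta_l$, where $l$ is the level of the smallest block containing both $c^-$ and $c$.

*Sampled update.* A distribution $W$ is updated with a block $a$ of level $j$, at a rate $h\le2\beta$, as follows. Let $q=q_{k_j}$. For each $s\in a$, independently, form a set $\Pi_s\subset[0,1]$. If $\tau_s<k_j$, then with probability $(1-e^{-q})/q$ let $\Pi_s$ be a Poisson process of rate $q$ conditioned to be non-empty. In all other cases $\Pi_s$ is empty. Now let $\theta$ run from $0$ to $1$, and at each point of $\Pi_s$ set
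$$
W(i):=W(i)\big(1+\varepsilon_s(i)\big),\qquad \varepsilon_s(i)=\frac hq\big(g_s(i)-\langle W,g_s\rangle\big). \tag{5}
$$

*In each frame the policy performs these steps.*

1. It sets $W_{\rm root}=w$, where the *prior* is $w=\pi\big(\beta\sum_s g_s\,\mathbb I\{\tau_s<N\}/q_N\big)$. The sum is over the rounds of all earlier frames of the same parity.
2. Let $P$ be a block with left child $c$ and right child $c'$. If $P$ has no predecessor, then $W_c=W_{c'}=W_P$. Otherwise let $a,a'$ be the left and right children of $P^-$. At the start of $c$, the policy obtains $W_c$ by updating $W_P$ with $a$. At the start of $c'$, it obtains $W_{c'}$ by updating $W_c$ with $a'$. Both updates have rate $r_P$.
3. In every round of a block $c$ of level $0$, it draws its action from $W_c$.

**End of NR policy definition**

*Remark.* The policy is well defined. A whole block of length $k_j$ separates $a$ from $c$, and $a'$ from $c'$, so every report that an update needs has arrived. The same holds in Step 1. By (3), $|\varepsilon_s(i)|\le1/8$, so (5) produces a distribution with full support.

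*Remark.* Each block is used in at most one update. The expected work is therefore $O(K(J+1))$ per round, amortized.

### 3.3. Discussion of the difference between random and constant delays

This subsection is informal and is not used in the proofs.

Exponential weights has small regret if, in each frame, the learner earns nearly $M_\beta(w,U)$, where $U$ is the total reward vector of the frame. For a short frame,
$$
M_\beta(w,U)\approx\langle w,U\rangle+\frac\beta2\sum_{s,t}\mathrm{Cov}_w(g_s,g_t).
$$
A learner that tilts its distribution by $\beta g_s$ before round $t$ collects the terms of the pair $\{s,t\}$. With a constant delay $d$, it misses all pairs within distance $d$, at a total cost of order $\beta dT$. With random delays, it can tilt by an unbiased estimate of $\beta g_s$ as soon as $q_{t-s}$ is not too small. It then misses only the pairs within some distance $B$, which may be far below the mean delay.

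In longer frames the nonlinearity of the update creates a bias, which could accumulate over time. The bias turns out to be controlled by how much the distribution actually moves. Raising the learning rate earns a surplus controlled by the same movement, and the increments in (4) make the surplus the larger of the two.

### 3.4. Main results

For an integer $n\ge1$ define, with $1/0=\infty$,
$$
\sigma(n)=\min\Bigg\{n,\ \min_{1\le B\le n}\Big(Bn+\frac1{q_B^2}+\sum_{k=B}^n\frac1{q_k}\Big)^{1/2}\Bigg\}. \tag{6}
$$

**Theorem 1.** *Let $m=\min\{\lfloor\log_2K\rfloor,T\}$ and $n=\lfloor T/m\rfloor$. For every delay distribution,*
$$
\tfrac1{100}\,m\,\sigma(n)\ \le\ \mathcal R\ \le\ 140\,m\,\sigma(n).
$$

Let $B_0=\min\{k:q_k>0\}$ and $N_0=\min\{k:q_k\ge1/2\}$. Thus $B_0-1$ is the smallest possible delay and $N_0-1$ is a median.

**Corollary 2.** *If $N_0<\infty$, then*
$$
\min\big\{T,\sqrt{B_0T\log K}\big\}\ \lesssim\ \mathcal R\ \lesssim\ \sqrt{B_0T\log K}+\Big(\frac1{q_{B_0}}+\sqrt{\frac{N_0}{q_{B_0}}}\Big)\log K .
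$$

*Proof.* We have $mn\asymp T$. Only $B\ge B_0$ gives a finite value in (6), which yields the lower bound. If $B_0>n$, then $\sigma(n)\le\sqrt{B_0n}$. Otherwise take $B=B_0$ and use $\sum_{k=B_0}^n1/q_k\le N_0/q_{B_0}+2n$. $\square$

**Corollary 3.** *Suppose $q_k\asymp\min\{1,(k/d)^\alpha\}$ for $k\ge1$, where $d\ge1$ and $\alpha\ge1/2$. Then*
$$
\mathcal R\asymp\min\Big\{T,\ \sqrt{T\log K}+(dT)^{\frac\alpha{2\alpha+1}}(\log K)^{\frac{\alpha+1}{2\alpha+1}}\Big\}.
$$
*The geometric distribution on $\{0,1,\dots\}$ with mean $d$ and the uniform distribution on $\{0,\dots,2d\}$ have $\alpha=1$.*

*Proof.* We have $1/q_k\asymp1+(d/k)^\alpha$. Since $\alpha\ge1/2$,
$$
\sum_{k=B}^n(d/k)^\alpha\le2\sqrt{Bn}\,(d/B)^\alpha\le Bn+(d/B)^{2\alpha}.
$$
So the expression in parentheses in (6) is of order $Bn+(d/B)^{2\alpha}$. Put $s=(dn)^{\alpha/(2\alpha+1)}$. Then $Bn+(d/B)^{2\alpha}\ge\max\{n,s^2\}$ for every $B\ge1$. If $s<n$, the choice $B=\lceil s^2/n\rceil\le n$ makes it at most $n+2s^2$. Hence $\sigma(n)\asymp\min\{n,\sqrt n+s\}$, and Theorem 1 applies. $\square$

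**Theorem 4.** *For every delay distribution and all integers $B,N\ge1$,*
$$
\mathcal R^{\rm b}\le20\sqrt{KT/q_N}+45\sqrt{BT\log K}+44\,(N+2/q_B)\log K .
$$
*Consequently, if $T\ge K+(N_0+1/q_{B_0})^2\log K$, then*
$$
\mathcal R^{\rm b}\asymp\sqrt{KT}+\sqrt{B_0T\log K}.
$$

## 4. Proof of Theorem 1

In Sections 4.1–4.3 we fix one frame and condition on its prior $w$, which is independent of the delays in that frame. Section 4.1 establishes two properties of the sampled update. Section 4.2 introduces the artificial process and bounds its movement by its surplus. Section 4.3 combines these facts to show that the policy earns nearly the mix reward of the frame. Section 4.4 gives a lower bound for two actions, and Section 4.5 completes the proof.

### 4.1. Properties of the sampled update

Consider the sequence of updates that leads from $w$ to $W_c$. By induction down the tree, its blocks partition the rounds of the frame that precede $c^-$, and at most two of them have any given level. If $c$ has no predecessor, the sequence is empty.

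Each $\Pi_s$ is non-empty with probability $1-e^{-q}$, so it is unconditionally a Poisson process of rate $q$. Since the blocks are disjoint, all the Poisson processes in the sequence are independent.

Fix a deterministic time $\theta$ in one of these updates, and let $W$ be the state at that time. Its *score* $X$ is the sum of $\log w$, the vectors $hU_a$ of the completed updates, and $\theta hU_a$ for the current update. The score is deterministic.

**Lemma 5.** *We can write $W=\pi(X+Z)$, where the random vector $Z$ satisfies, for all deterministic $x,x'$,*
$$
\tfrac12D(x,x')\le\mathbb E\,D(x+Z,x'+Z)\le2D(x,x'), \tag{7}
$$
$$
\mathbb E\,\|\pi(x+Z)-\pi(x'+Z)\|^2\le D(x,x'). \tag{8}
$$

*Proof.* Start from $Z=0$. At a point of $\Pi_s$, let $Z(i)$ jump by $\log(1+\varepsilon_s(i))$. Between points, let it have derivative
$$
-q\sum_{s\in a}\varepsilon_s(i)=-hU_a(i)+h\langle W,U_a\rangle .
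$$
Then all coordinates of $X+Z-\log W$ remain equal to each other, so $W=\pi(X+Z)$.

For $\lambda=\pm4$ and $|\varepsilon|\le1/8$, Taylor's formula gives $(1+\varepsilon)^\lambda-1-\lambda\varepsilon\le23\varepsilon^2$. The process has bounded drift and a Poisson number of bounded jumps, so Dynkin's formula applies. During an update of level $j$ it gives
$$
\frac d{d\theta}\mathbb E\,e^{\lambda Z(i)}=\mathbb E\Big[e^{\lambda Z(i)}\,q\sum_{s\in a}\big((1+\varepsilon_s(i))^\lambda-1-\lambda\varepsilon_s(i)\big)\Big]\le23h^2v_j\,\mathbb E\,e^{\lambda Z(i)} .
$$
There are at most two updates per level, and $h\le2\beta$. By (3),
$$
\mathbb E\,e^{\pm4Z(i)}\le\exp\Big(184\,\beta^2\sum_jv_j\Big)\le2 .
$$

Fix $x$ and $y$, and put $p=\pi(x)$. Then
$$
\mathrm{Var}_{\pi(x+Z)}(y)=\frac12\sum_{i,l}p(i)p(l)\,(y(i)-y(l))^2\,G_{il},\qquad G_{il}=\frac{e^{Z(i)+Z(l)}}{\langle p,e^Z\rangle^2}.
$$
By Jensen's inequality,
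$$
G_{il}^{\pm1}\le\sum_kp(k)\,e^{\pm(Z(i)+Z(l)-2Z(k))}.
$$
Hölder's inequality with exponents $4,4,2$ gives $\mathbb E\,G_{il}^{\pm1}\le2$. Hence $1/2\le\mathbb E\,G_{il}\le2$, and $\mathbb E\,\mathrm{Var}_{\pi(x+Z)}(y)$ is within a factor $2$ of $\mathrm{Var}_{\pi(x)}(y)$. Now (7) follows from (1), and (8) follows from (7) and Pinsker's inequality. $\square$

The next lemma compares a sampled update with an exact tilt.

**Lemma 6.** *Let $W_\theta$, $0\le\theta\le1$, be the sampled update of a fixed $W_0$ with a block $a$ of level $j$ at rate $h$. Fix vectors $y,y'$ and put $F(p)=\log\langle p[y],e^{y'}\rangle$. Then*
$$
\mathbb E\,F(W_1)\ge F(W_0[hU_a])-h^2v_j\int_0^1\mathbb E\,\big\|W_\theta[(1-\theta)hU_a+y+y']-W_\theta\big\|^2\,d\theta .
$$

*Proof.* For a vector $z$ put
$$
Q_z(\theta)=\log\langle W_\theta,e^{(1-\theta)hU_a+z}\rangle,\qquad \widetilde W_\theta=W_\theta[(1-\theta)hU_a+z].
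$$
Between points, $Q_z$ has derivative $-h\langle\widetilde W_\theta,U_a\rangle$. At a point of $\Pi_s$ it jumps by $\log\big(1+\frac hq\langle\widetilde W_\theta-W_\theta,g_s\rangle\big)$, evaluated just before the jump. With $\psi(t)=\log(1+t)-t$, we obtain
$$
\frac d{d\theta}\mathbb E\,Q_z(\theta)=-h\,\mathbb E\langle W_\theta,U_a\rangle+q\sum_{s\in a}\mathbb E\,\psi\Big(\frac hq\langle\widetilde W_\theta-W_\theta,g_s\rangle\Big).
$$
The first term does not depend on $z$, so it cancels in $Q_{y+y'}-Q_y$. This difference equals $F(W_0[hU_a])$ at $\theta=0$ and $F(W_1)$ at $\theta=1$. For $|t|\le1/8$ we have $-t^2\le\psi(t)\le0$. Use the lower bound for $z=y+y'$ and the upper bound for $z=y$, and integrate. $\square$

### 4.2. The artificial process

The artificial process sees every reward without delay. It assigns a deterministic vector $x_c$ to each block. Put $x_{\rm root}=\log w$. If $P$ has level $j+1$ and children $c,c'$, put
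$$
x_c=x_P,\qquad x_{c'}=x_P+\eta_{j+1}U_c. \tag{9}
$$
For any block $c$ of level $j<J$, let $z_c=x_c+\eta_{j+1}U_c$, and define its *surplus*
$$
S_c=M_{\eta_j}(\pi(x_c),U_c)-M_{\eta_{j+1}}(\pi(x_c),U_c).
$$
By (4),
$$
\frac{z_c}{\eta_{j+1}}=\frac{x_c+\eta_jU_c}{\eta_j}+\Delta_jx_c. \tag{10}
$$
Therefore, by (2),
$$
S_c=\frac{\Phi(x_c+\eta_jU_c)}{\eta_j}+\Delta_j\Phi(x_c)-\frac{\Phi(z_c)}{\eta_{j+1}}=\frac{D(z_c,x_c+\eta_jU_c)}{\eta_j}+\Delta_jD(z_c,x_c). \tag{11}
$$
So the surplus controls the movement $D(z_c,x_c)$ within a block.

We also need to control the movement just before a block. Let $P$ have level at least $1$, and let $a'$ be the right child of $P^-$. Put
$$
\Gamma_P=D(x_P,\,x_P-r_PU_{P^-})+D(x_P,\,x_P-r_PU_{a'}).
$$
If $P$ has no predecessor, put $\Gamma_P=0$. The two points subtracted back from $x_P$ need not be visited by the artificial process, because the rates applied to past rounds drop at block boundaries. The proof below shows that they are convex combinations of points that it does visit.

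**Lemma 7.** *With the last sum over all blocks other than the root,*
$$
\sum_{j=0}^{J-1}\beta v_j\sum_{P\text{ of level }j+1}\Gamma_P\ \le\ \frac1{108}\sum_cS_c .
$$

*Proof.* Fix a boundary between two blocks of level $0$ inside the frame. Let $c_0\subset\dots\subset c_L$ be the blocks that end there. Then $L<J$, the block $c_L$ is a left child, and $c_{i-1}$ is the right child of $c_i$. Write $x_i,z_i,U_i$ for $x_{c_i},z_{c_i},U_{c_i}$, and put
$$
z_{-1}=x_0+\eta_0U_0,\qquad z=z_L,\qquad r=\eta_{L+1}.
$$
The blocks $P$ that start at this boundary have levels $0,\dots,L$. All of them have $x_P=z$ and $r_P=r$.

By (9), $x_{i-1}=x_i+\eta_i(U_i-U_{i-1})$ for $1\le i\le L$. Hence $x_i+\eta_iU_i=z_{i-1}$ for $0\le i\le L$, and (10) telescopes:
$$
\frac zr=\frac{z_i}{\eta_{i+1}}+\sum_{l=i+1}^L\Delta_lx_l,\qquad -1\le i\le L. \tag{12}
$$
The coefficients on the right add up to $1/r$. The middle expression in (11) telescopes as well. Using (2), and (12) with $i=-1$, we get
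$$
\sum_{i=0}^LS_{c_i}=\frac{\Phi(z_{-1})}{\eta_0}+\sum_{l=0}^L\Delta_l\Phi(x_l)-\frac{\Phi(z)}r\ \ge\ H:=\sum_{l=0}^L\Delta_lD(z,x_l).
$$

For $i\ge0$, subtract $U_i$ from (12) and multiply by $r$:
$$
z-rU_i=\frac r{\eta_{i+1}}\,x_i+\sum_{l=i+1}^Lr\Delta_l\,x_l .
$$
The right side is a convex combination. Therefore
$$
C_i:=D(z,z-rU_i)\le D(z,x_i)+rH.
$$
Since $r\sum_{i\le L}\Delta_i\le1$, it follows that $\sum_{i\le L}\Delta_iC_i\le2H$.

The block $P$ of level $j+1\le L$ that starts at the boundary has $\Gamma_P=C_{j+1}+C_j$. By (4), the boundary contributes to the left side of the lemma the amount
$$
\sum_{j<L}\beta v_j(C_j+C_{j+1})\le\frac1{216}\sum_{i\le L}\Delta_iC_i\le\frac1{108}\sum_{i\le L}S_{c_i}.
$$
Each block ends at only one boundary, and all surpluses are non-negative. Summing over boundaries completes the proof. $\square$

### 4.3. Comparison between the NR process and the artificial process

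Put $\widehat W_c=W_c[r_cU_{c^-}]$, with $\widehat W_c=W_c$ if $c$ has no predecessor. The learner cannot compute $\widehat W_c$, and we use it only in the analysis.

In Step 2 of the policy, if $P$ has level $j+1$, then $r_{c'}=\eta_{j+1}$. If $P$ has a predecessor, then also $r_c=r_P$. Induction down the tree, using (9), shows that every $W_c$ has score $x_c-r_cU_{c^-}$, or $x_c$ if $c$ has no predecessor. Hence $\widehat W_c=\pi(x_c+Z)$, where $Z$ is the vector that Lemma 5 associates with $W_c$. Define
$$
\Psi_j=\sum_{c\text{ of level }j}\mathbb E\,M_{\eta_j}(\widehat W_c,U_c).
$$

**Lemma 8.** $\Psi_0\ge\Psi_J=M_\beta(w,U_{\rm root})$.

*Proof.* Let $P$ have level $j+1$ and children $c,c'$, and write $\eta=\eta_{j+1}$. By the definition of the mix reward,
$$
M_\eta(\widehat W_P,U_P)=M_\eta(\widehat W_P,U_c)+M_\eta(\widehat W_P[\eta U_c],U_{c'}). \tag{13}
$$
We first replace the two distributions on the right by $\widehat W_c$ and $\widehat W_{c'}$. We then raise the rate from $\eta$ to $\eta_j$.

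*Replacing the distributions.* If $P$ has no predecessor, nothing changes. Otherwise let $a,a'$ be the children of $P^-$, and let $r=r_P$. Then
$$
\widehat W_P=W_P[rU_a+rU_{a'}],\qquad \widehat W_c=W_c[rU_{a'}],\qquad \widehat W_{c'}=W_{c'}[\eta U_c].
$$
Apply Lemma 6 three times, each time conditionally on the initial state of the update.

| Term of (13) | Update | $y$ | $y'$ |
|---|---|---|---|
| first | $W_P$ with $a$ | $rU_{a'}$ | $\eta U_c$ |
| second | $W_P$ with $a$ | $rU_{a'}+\eta U_c$ | $\eta U_{c'}$ |
| second | $W_c$ with $a'$ | $\eta U_c$ | $\eta U_{c'}$ |

In each application write $W_\theta=\pi(X+Z)$ as in Lemma 5. The tilted distribution in the error term is then $\pi(z_c+Z)$ in the first row, and $\pi(z_{c'}+Z)$ in the other two.

The score $X$ lies on the polygonal path from $x_P-rU_{P^-}$ through $x_P-rU_{a'}$ to $x_P$. By convexity, $D(x_P,X)\le\Gamma_P$. Use the triangle inequality for total variation along the points
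$$
X,\qquad x_P=x_c,\qquad z_c=x_{c'},\qquad z_{c'},
$$
all shifted by $Z$. By (8) and (11), each integrand in Lemma 6 is at most
$$
3\big[\Gamma_P+D(z_c,x_c)+D(z_{c'},x_{c'})\big]\le3\Big[\Gamma_P+\frac{S_c+S_{c'}}{\Delta_j}\Big].
$$
The mix reward is $F/\eta$, and $r^2/\eta\le4\beta$. So the three applications lower the expectation of (13) by at most
$$
36\beta v_j\Big[\Gamma_P+\frac{S_c+S_{c'}}{\Delta_j}\Big]\le36\beta v_j\Gamma_P+\frac{S_c+S_{c'}}6 .
$$

*Raising the rate.* Identity (11) remains valid with $x_c+Z$ in place of $x_c$. Since $\widehat W_c=\pi(x_c+Z)$, the lower bound in (7) gives
$$
\mathbb E\big[M_{\eta_j}(\widehat W_c,U_c)-M_\eta(\widehat W_c,U_c)\big]\ge S_c/2 .
$$
The same holds for $c'$.

Summing over $P$, we obtain
$$
\Psi_j-\Psi_{j+1}\ge\frac13\sum_{c\text{ of level }j}S_c-36\beta v_j\sum_{P\text{ of level }j+1}\Gamma_P .
$$
By Lemma 7, the sum of the right sides over $j$ is non-negative. $\square$

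**Proposition 9.** *Given the prior $w$, the expected reward of the NR policy in a frame is at least $M_\beta(w,U_{\rm root})-\beta BN$.*

*Proof.* Let $c$ have level $0$. Then
$$
M_{\eta_0}(\widehat W_c,U_c)=\int_0^1\langle\widehat W_c[\theta\eta_0U_c],U_c\rangle\,d\theta.
$$
Each distribution in this integral is $W_c[y]$ for some $y\in[0,4\beta B]^K$. Since $U_c\in[0,B]^K$,
$$
\frac d{dt}\langle W_c[ty],U_c\rangle=\mathrm{Cov}_{W_c[ty]}(y,U_c)\le\beta B^2 .
$$
Thus $\langle W_c,U_c\rangle\ge M_{\eta_0}(\widehat W_c,U_c)-\beta B^2$. Take expectations, sum over the $N/B$ blocks, and apply Lemma 8. $\square$

### 4.4. A lower bound for two actions

Consider a game of $n$ rounds. In round $s$ the learner picks $y_s\in[-1,1]$, and a signal $\xi_s\in[-1,1]$ is reported with delay $\tau_s$.

**Lemma 10.** *There is a distribution of $(\xi_s)$, independent of the delays, such that every randomized policy satisfies*
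$$
\frac12\,\mathbb E\Big[\Big|\sum_s\xi_s\Big|-\sum_sy_s\xi_s\Big]\ge\frac{\sigma(n)}{100}. \tag{14}
$$

*Proof.* Put $u=\sigma(n)/2\le n/2$, and let $B=\min\{k\ge1:q_k\ge1/u\}$, possibly $\infty$.

*Case 1: $Bn>u^2$.* Let $b=\max\{1,\lfloor u^2/(16n)\rfloor\}$. Then $b\le n$, $b-1<B$ and $bn\ge u^2/32$. Form $\lfloor n/b\rfloor\ge n/(2b)$ runs of $b$ consecutive rounds. On each run let the signal be constant, equal to an independent fair sign. On the remaining rounds let it be $0$. Khintchine's inequality, with constant $1/\sqrt2$, gives $\mathbb E|\sum_s\xi_s|\ge\sqrt{bn}/2$.

If no earlier round of the current run is visible, then $y_s\xi_s$ has conditional mean zero. Hence
$$
\mathbb E\sum_sy_s\xi_s\le n(b-1)q_{b-1}\le n(b-1)/u .
$$
This is $0$ if $b=1$. If $b\ge2$, then $\sqrt{bn}\le u/4$, and it is at most $\sqrt{bn}/4$. So the left side of (14) is at least $\sqrt{bn}/8\ge\sigma(n)/100$.

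*Case 2: $Bn\le u^2$.* Then $B\le n$, and (6) implies $V:=\sum_{k=B}^n1/q_k\ge2u^2$. Put $\mu_k=u/(2Vq_k)$ for $B\le k\le n$, and $\mu_k=0$ for $k<B$. Then
$$
\mu_k\le\frac14,\qquad \sum_k\mu_k=\frac u2,\qquad \sum_kq_k\mu_k^2=\frac{u^2}{4V}\le\frac18 .
$$
Draw a fair sign $\vartheta$. Given $\vartheta$, let the $\xi_s$ be independent signs with means $\vartheta\mu_{n+1-s}$.

The signal of round $s$ is reported by the end of round $n$ with probability $q_{n+1-s}$. Signs with means $\mu$ and $-\mu$ have Kullback–Leibler divergence $\mu\log\frac{1+\mu}{1-\mu}\le4\mu^2$. So the laws of all the reports under $\vartheta=1$ and $\vartheta=-1$ have divergence at most $1/2$. By Pinsker's inequality their total variation distance is at most $1/2$, and hence $\mathbb E[\vartheta y_s]\le1/2$.

Given $\vartheta$, the variables $y_s$ and $\xi_s$ are independent. Therefore $\mathbb E\sum_sy_s\xi_s\le u/4$. On the other hand, $\mathbb E|\sum_s\xi_s|\ge\mathbb E[\vartheta\sum_s\xi_s]=u/2$. The left side of (14) is at least $u/8=\sigma(n)/16$. $\square$

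### 4.5. Conclusion of the proof of Theorem 1

*Lower bound.* We use the standard product construction. Since $K\ge2^m$, we can label the actions by vectors $e\in\{-1,1\}^m$ so that every vector occurs. Run $m$ independent copies of the game of Lemma 10 in consecutive phases of $n$ rounds. In phase $l$, an action with label $e$ earns $(1+e_l\xi_s)/2$. Any remaining rounds have zero rewards.

The best action has the best sign in every phase. Within a phase, the reports from other phases serve only as independent randomization. So the regret, averaged over the rewards, is at least $m\sigma(n)/100$. Some deterministic reward sequence therefore gives at least this regret.

*Upper bound.* Write $\sigma=\sigma(n)$, and note that $T\le2mn$. If $\sigma=n$, every policy satisfies the bound. Otherwise $n\ge2$, so $m=\lfloor\log_2K\rfloor$ and $\log K\le2m\log2$.

Let $B$ attain the inner minimum in (6). Let $J$ be the largest integer with $N=2^JB\le n$, and let $\beta=1/(50\sigma)$. Since $q_k$ is non-decreasing,
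$$
v_0\le\tfrac12\big(Bn+q_B^{-2}\big),\qquad v_j\le2\sum_{k_{j-1}<k\le k_j}\frac1{q_k}\quad(j\ge1).
$$
Hence $\sum_jv_j\le2\sigma^2$. Also $1/q_B\le\sigma$, so (3) holds.

Let frame $f$ have prior $w_f$ and total reward $U_f$, and put $\widehat U_f=\sum_{s\in f}g_s\mathbb I\{\tau_s<N\}/q_N$. Since $\beta\le q_N$, and $e^t\le1+t+t^2$ for $t\le1$, we have
$$
\mathbb E\,e^{\beta\widehat U_f(i)}\le\exp\big(\beta U_f(i)+\beta^2v_J\big).
$$
The prior $w_f$ is independent of $\widehat U_f$. By Jensen's inequality,
$$
\mathbb E\,M_\beta(w_f,\widehat U_f)\le\mathbb E\,M_\beta(w_f,U_f)+\beta v_J .
$$
Over the frames of one parity, the terms $M_\beta(w_f,\widehat U_f)$ telescope. For every action $i$,
$$
\sum_fM_\beta(w_f,\widehat U_f)=\frac1\beta\Big[\Phi\Big(\beta\sum_f\widehat U_f\Big)-\log K\Big]\ge\sum_f\widehat U_f(i)-\frac{\log K}\beta .
$$
Let $\nu=\lceil T/N\rceil$ be the number of frames. Then $\nu N\le3mn$, and $\nu\le6m$ because $N>n/2$. Take expectations, add the two parities, and apply Proposition 9. The regret is at most
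$$
\frac{2\log K}\beta+\beta\nu\,(BN+v_J)\le200\,(\log2)\,m\sigma+\frac{3m\sigma^2+12m\sigma^2}{50\sigma}\le140\,m\sigma .\qquad\square
$$

## 5. Proof of Theorem 4

Under bandit feedback we use frames of length $N$ with a single linear correction inside each frame. The next lemma states what the correction must achieve.

**Lemma 11.** *Let $N\le T$, $0<\kappa\le1/N$ and $q>0$. Suppose that, for every prior $w$ with full support, a frame with total reward $U$ can be played so that, conditionally on the earlier frames:*

*(i) the expected reward is at least $\langle w,U\rangle+\frac\kappa4\mathrm{Var}_w(U)-\frac18\kappa BN$;*

*(ii) by the end of the next frame, the learner knows a vector $\widehat Y\ge0$ with $\mathbb E\,\widehat Y(i)=Y(i):=N-U(i)$ and $\mathrm{Var}\,\widehat Y(i)\le2N/(q\,w(i))$.*

*Then some policy has regret at most $20\sqrt{KT/q}+16\kappa^{-1}\log K+\frac14\kappa BT$.*

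*Proof.* Put $\beta=\kappa/8$ and $\gamma=\sqrt{q/T}$. Define
$$
\varphi(t)=\beta^{-1}t\log t-4\gamma^{-1}\sqrt t,\qquad R(p)=\sum_i\varphi(p(i)).
$$
Let $D_\varphi$ and $D_R$ be the corresponding Bregman divergences. Choose the prior $w_f$ to minimize $R(p)+\langle p,\sum\widehat Y_{f'}\rangle$ over the simplex, where the sum is over earlier frames of the same parity. It has full support.

The standard inequality for following the regularized leader (Lattimore and Szepesvári 2020, Chapter 28) gives, for each parity and each action $i$,
$$
\sum_f\big(\langle w_f,\widehat Y_f\rangle-\widehat Y_f(i)\big)\le\max R-\min R+\sum_f\sup_p\big\{\langle w_f-p,\widehat Y_f\rangle-D_R(p,w_f)\big\}.
$$
The extrema are over the simplex, and $\max R-\min R\le\beta^{-1}\log K+4\gamma^{-1}\sqrt K$.

Drop the index $f$. We split $\widehat Y$ into $Y$ and $\widehat Y-Y$, and give each part half of $D_R$. For the first part, use $D_R(p,w)\ge\beta^{-1}\mathrm{KL}(p\,\|\,w)$ and $2\beta N\le1$:
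$$
\sup_p\big\{\langle w-p,Y\rangle-\tfrac12D_R(p,w)\big\}\le M_{2\beta}(w,U)-\langle w,U\rangle\le2\beta\,\mathrm{Var}_w(U).
$$
This is cancelled by the variance term in (i).

We bound the second part coordinate by coordinate. Put $y=\widehat Y(i)-Y(i)\ge-N$. The function
$$
t\mapsto(w(i)-t)\,y-\tfrac12D_\varphi(t,w(i))
$$
is concave. Its derivative at $t=2w(i)$ is at most $N-(\log2)/(2\beta)<0$, so its maximum is attained in $[0,2w(i)]$. On that interval $\varphi''\ge\gamma^{-1}(2w(i))^{-3/2}$, so the maximum is at most $\gamma(2w(i))^{3/2}y^2$. By (ii), the expected sum over $i$ is at most $6\gamma N\sqrt K/q$.

There are at most $2T/N$ frames. The regret is therefore at most
$$
\frac{2\log K}\beta+\frac{8\sqrt K}\gamma+2T\Big(\frac{6\gamma\sqrt K}q+\frac{\kappa B}8\Big),
$$
which is the stated bound. $\square$

*Proof of Theorem 4.* We may assume that $N\le T$ and $q_B,q_N>0$, since otherwise the bound is trivial. Put
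$$
\rho=\min\Big\{\frac{q_B}2,\ \frac1N,\ \sqrt{\frac{\log K}{BT}}\Big\},\qquad \kappa=\rho(1-\rho)^{N-1}\in[\rho/e,\rho].
$$
In each round a fair coin decides whether it is a *sampling* round or a *replay* round. In a sampling round the learner draws $I_t$ from $w$.

In a replay round $t$, call a round $s$ of the same frame *eligible* if $s\le t-B$, and let $l$ be the number of eligible rounds. An eligible $s$ becomes a *candidate* if it was a sampling round, $\tau_s<B$, and a fresh coin with success probability $2\rho/q_B$ succeeds. The learner can check these conditions. Eligible rounds become candidates independently, each with probability $\rho$.

If there is exactly one candidate, it is *selected* with probability $(1-\rho)^{N-l}$. Every eligible round is thus selected with probability exactly $\kappa$, independently of the actions drawn in sampling rounds. If $s$ is selected, the learner repeats $I_s$ with probability $g_s(I_s)$. In all other cases it makes a fresh draw from $w$.

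Given that $s$ is selected, the expected reward in round $t$ is
$$
\sum_iw(i)g_s(i)g_t(i)+(1-\langle w,g_s\rangle)\langle w,g_t\rangle=\langle w,g_t\rangle+\mathrm{Cov}_w(g_s,g_t).
$$
The expected reward of the frame is therefore
$$
\langle w,U\rangle+\frac\kappa2\sum_{s\le t-B}\mathrm{Cov}_w(g_s,g_t)=\langle w,U\rangle+\frac\kappa4\Big[\mathrm{Var}_w(U)-\sum_{|s-t|<B}\mathrm{Cov}_w(g_s,g_t)\Big].
$$
The last sum has at most $2BN$ terms, each at most $1/4$. This proves (i). For (ii), take
$$
\widehat Y(i)=\frac2{q_Nw(i)}\sum_s\mathbb I\{s\text{ is a sampling round},\ \tau_s<N,\ I_s=i\}\,(1-g_s(i)).
$$
The summands are independent, so (ii) holds with $q=q_N$. Lemma 11 and $16e<44$ now give the first claim.

For the second claim, the upper bound follows by taking $B=B_0$ and $N=N_0$. For the lower bound, $\mathcal R^{\rm b}\ge\mathcal R$, so Corollary 2 applies. Also, $\mathcal R^{\rm b}$ is at least the minimax bandit regret without delay, which is at least $\frac1{20}\min\{T,\sqrt{KT}\}$ (Auer et al. 2002, Theorem 5.1). $\square$

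## 6. An extension: constant delay with local permutations

In the model of Shamir and Szlak (2017) the delay is a constant $d$. Before play starts, the learner may permute the rounds, moving each by at most $M$ positions. For $M\ge d$ they prove regret $O(\sqrt{T(1+d^2/M)})$, which is free of the delay only when $M$ is of order $d^2$. They ask whether this bound is tight, and note that their experiments suggest it is not. They also ask about bandit feedback.

For experts and bandits, a window of order $d$ suffices. We do not treat the general convex losses that their paper also allows.

**Proposition 12.** *If $M\ge2d+1$, the minimax regret is $O(\sqrt{T\log K}+(d+1)\log K)$ under full information, and $O(\sqrt{KT}+(d+1)\log K)$ under bandit feedback.*

*Proof.* Let $N=2(d+1)$ and $\kappa=\min\{1/N,\sqrt{(\log K)/T}\}$. Permute each complete frame uniformly and independently. An incomplete last frame costs at most $N$.

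In positions $1,\dots,d+1$ of a frame, draw from $w$. In position $l+d+1$, repeat the action of position $l$ with probability $\kappa(N-1)/2$ times its reward, which has just arrived. Otherwise make a fresh draw from $w$.

Each of these $N/2$ pairs of positions holds a uniformly random ordered pair of distinct rounds. The expected reward of the frame is therefore
$$
\langle w,U\rangle+\frac\kappa4\Big[\mathrm{Var}_w(U)-\sum_s\mathrm{Var}_w(g_s)\Big].
$$
So condition (i) of Lemma 11 holds with $B=1$.

Let $\widehat Y(i)$ be the sum of $2(1-g_s(i))\,\mathbb I\{I_s=i\}/w(i)$ over the rounds placed in the first half. The contributions of different rounds are non-positively correlated, so (ii) holds with $q=1$. Lemma 11 gives the bandit bound.

Under full information put $\beta=\kappa/4$. Since $M_\beta(w,U)\le\langle w,U\rangle+\beta\,\mathrm{Var}_w(U)$, the frame earns at least $M_\beta(w,U)-\kappa N/8$. Choose the priors by exponential weights on the exact totals of the earlier frames of the same parity. Telescoping as in Section 4.5 bounds the regret by $8\kappa^{-1}\log K+\kappa T/8+N$. $\square$

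## 7. Conclusion

Against an oblivious adversary, the price of random delay is not determined by the mean delay. Under full information it is given by (6), and over long horizons it is governed by how soon a report can arrive. The following questions remain open.

- The NR policy uses the values $q_{k_j}$. We do not know whether the bound of Theorem 1 can be attained, up to a constant, without knowing the delay distribution.
- Theorem 4 is shown to be tight only over long horizons. A bandit analog of (6) for all horizons is missing.
- Our proofs need the rewards to be independent of the delays. They do not cover an adversary that reacts to the arrival times or to the learner's actions.
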